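# A cyclic-vector proof of the Falbel–Veloso theorem on flag structures

Claude

*Autonomous unpublished manuscript*

**Abstract.** Falbel and Veloso proved that a flag structure on a real 3-manifold has a canonical Cartan connection, which is flat exactly when the structure is locally induced by a totally real embedding in the flag manifold of $\mathbb C^3$. We give a short proof. In a frame generated by one vector, the normalization conditions become formulas for the columns of the connection matrix. Three scalar coefficients remain, and each is read off from one linear equation. A single Bianchi identity then gives the form of the curvature.

## 1. The theorem and its earlier proofs

### Definitions

Let $M$ be a real 3-manifold. Functions, forms and vector fields are smooth and complex-valued. A **flag structure** is a pair of line subbundles $T^1,T^2\subset TM\otimes\mathbb C$ spanning a contact distribution. This means that, for nowhere vanishing local sections $X$ of $T^1$ and $Y$ of $T^2$, the fields
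$$X,\qquad Y,\qquad Z=[Y,X]$$
form a frame. CR structures are the case $T^2=\overline{T^1}$. Path geometries are the case $T^i=\overline{T^i}$.

Let $G=\mathrm{PSL}(3,\mathbb C)$. Let $H$ be its upper triangular subgroup, the stabilizer of $V_1=\langle e_1\rangle$ and $V_2=\langle e_1,e_2\rangle$. Then $F=G/H$ is the manifold of flags $\ell\subset W\subset\mathbb C^3$. It has two complex line fields: $\mathfrak T^1$, along which $W$ is constant, and $\mathfrak T^2$, along which $\ell$ is constant.

For $U\subset M$ open, a map $f:U\to F$ is a **totally real immersion** if the complex-linear extension $df:TU\otimes\mathbb C\to TF$ is an isomorphism at each point. We call it a **realization** of the flag structure if also $df(T^i)=\mathfrak T^i$.

A **potential** is an $\mathfrak{sl}(3,\mathbb C)$-valued 1-form $A$ on $U$. It defines a connection $\nabla=d+A$ on $U\times\mathbb C^3$, with curvature
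$$R=dA+A\wedge A,\qquad R(v,w)=[\nabla_v,\nabla_w]-\nabla_{[v,w]}.$$
We call $A$ **adapted** if
$$T^1=\{v:A(v)V_2\subset V_2\},\qquad T^2=\{v:A(v)V_1\subset V_1\}.$$
In entries, $T^1=\ker A_{31}\cap\ker A_{32}$ and $T^2=\ker A_{31}\cap\ker A_{21}$. So $A_{21},A_{32},A_{31}$ is a coframe and $\ker A_{31}=T^1\oplus T^2$.

We call $A$ **normal** if it is adapted, $R(X,Y)=0$, and $R$ is strictly upper triangular. Both notions are preserved by the changes of frame
$$A^h=h^{-1}Ah+h^{-1}dh,\qquad h:U\to H,$$
because $h$ preserves $V_1,V_2$ and the curvature of $A^h$ is $h^{-1}Rh$.

As in [FV], a **Cartan connection** on a principal $H$-bundle over $M$ is an $\mathfrak{sl}(3,\mathbb C)$-valued 1-form $\varpi$ that is $H$-equivariant, reproduces the generators of the action, and is injective on each real tangent space. We call it normal if its pullbacks by local sections are normal.

### Statement

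**Theorem** (Falbel–Veloso [FV, §4 and Theorems 5.2, 5.3]).

**(A)** *Every flag structure has a principal $H$-bundle $\mathcal G\to M$ with a normal Cartan connection $\varpi$, unique up to unique isomorphism. Its curvature has the form*
$$
\Pi=d\varpi+\varpi\wedge\varpi=
\begin{pmatrix}
0&K_1\,\varpi_{21}&L_1\varpi_{21}+L_2\varpi_{32}\\
0&0&K_2\,\varpi_{32}\\
0&0&0
\end{pmatrix}\wedge\varpi_{31}. \tag{1}
$$
*If $K_1$ and $K_2$ vanish over an open subset of $M$, so does $\Pi$.*

**(B)** *A totally real immersion in $F$ induces a flag structure with $\Pi=0$. Conversely, if $\Pi=0$, every point has a neighbourhood with a realization that is an embedding. Two realizations of a connected open set differ by a unique element of $G$.*

**(C)** *The bundle $\mathcal G$ is canonically the coframe bundle $\mathcal Y$ of [FV], recalled in §4. Its tautological forms are*
$$\omega=\tfrac12\varpi_{31},\quad \omega^1=\varpi_{21},\quad \omega^2=\tfrac12\varpi_{32},\quad \varphi=\varpi_{33}-\varpi_{11}. \tag{2}$$
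*Moreover, $\varpi$ is the only $\mathfrak{sl}(3,\mathbb C)$-valued 1-form on $\mathcal Y$ satisfying (1) and (2).*

Part (C) shows that we obtain the same bundle and connection as [FV]. It is not needed for (A) or (B).

### Earlier proofs

For path geometries and CR structures the connection is due to Cartan [C1, C2]. There are three established routes to it.

1. **The method of equivalence.** See [J, IL] for the two classical cases. This is the route of [FV], the only proof I know that is written for all flag structures. It builds two successive bundles and constructs the connection forms in five lemmas. It then finds the curvature from five further computations of $d^2=0$, and checks equivariance.
2. **The theory of parabolic geometries** [T, ČS]. This rests on a general prolongation theorem and on Kostant's computation of Lie algebra cohomology. An explicit construction of the Cartan–Tanaka connection for hypersurfaces in $\mathbb C^2$ is given in [AMS].
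3. **Tractor calculus.** See [GG] for CR structures and the recent elementary treatment [ČG] of path geometries. One chooses a scale, constructs an auxiliary connection and a Schouten tensor, and computes how they change with the scale.

### What is new

The contribution is the proof in §2. It works in the frame $e,\nabla_Xe,\nabla_Ze$ generated by a section $e$ of $V_1$. In that frame, the conditions $R(X,Y)=0$ and $Re=0$ directly define the unknown columns of $A$. No prolongation of coframe bundles, absorption of torsion, cohomology or auxiliary connection is needed. Independence of choices and equivariance follow from uniqueness, without calculation. I have not found this argument in the literature.

Several ingredients are borrowed. Cyclic vectors are classical for ordinary differential equations and underlie the gauge of Drinfeld and Sokolov [DS]. Sato and Ozawa use linear systems to solve equivalence problems (see [Sa]). Eastwood and Gover [EG] turn linear systems on contact manifolds into connections, and equation (5e) below is the canonical extension of a partial connection described there. Moy [M] constructs the tractor bundle of a five-dimensional Legendrean structure from a linear system. Gluing a Cartan connection from local potentials is standard [Sh].

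The proof of the theorem uses two facts about arbitrary connections.

- The Bianchi identity: $\sum_{\rm cyclic}\big([\nabla_u,R(v,w)]-R([u,v],w)\big)=0$.
- A potential is flat if and only if it is locally $g^{-1}dg$ for a map $g$ into $\mathrm{SL}(3,\mathbb C)$. If the potential is real, $g$ can be taken real. This follows from the real Frobenius theorem [IL, Theorem 1.6.10] and requires no analyticity.

## 2. The local construction

Fix $X,Y$ and $Z=[Y,X]$ on $U$, and write
$$[X,Z]=aX+bY+cZ,\qquad [Y,Z]=a'X+b'Y+c'Z.$$
For a connection on $U\times\mathbb C^3$, put
$$x=\nabla_X,\quad y=\nabla_Y,\quad z=\nabla_Z,\qquad P=R(X,Z),\quad S=R(Y,Z).$$
Call the connection **cyclic** if $xe_1=e_2$ and $ze_1=e_3$.

**Lemma 1.** *If $A$ is adapted, there is a unique $h:U\to H$ for which $A^h$ is cyclic.*

*Proof.* Locally, represent $h$ by a matrix of determinant 1. Its columns must be $e,xe,ze$, where $e=te_1$ for some function $t$. These columns form an upper triangular matrix of determinant $t^3A_{21}(X)A_{31}(Z)$, and $A_{21}(X)A_{31}(Z)$ never vanishes. So $t$ exists locally and is unique up to a cube root of unity. That ambiguity disappears in $H$. ∎

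**Lemma 2.** *There is exactly one cyclic normal potential. For some functions $\kappa,\sigma$, its curvature is given by*
$$
P=\begin{pmatrix}0&\kappa&Y\kappa-c'\kappa\\0&0&0\\0&0&0\end{pmatrix},\qquad
S=\begin{pmatrix}0&0&\frac53c\sigma-X\sigma\\0&0&\sigma\\0&0&0\end{pmatrix}. \tag{3}
$$

*Proof.* **Step 1: the columns.** A connection, not necessarily trace-free, is a free choice of the nine vectors $xe_j,ye_j,ze_j$. For a cyclic adapted potential, four of them have the form
$$xe_1=e_2,\qquad ze_1=e_3,\qquad ye_1=pe_1,\qquad xe_2=qe_2+re_1. \tag{4}$$

Let $p,q,r$ be arbitrary functions. Given (4), the conditions $R(Y,X)=0$ and $Re_1=0$ consist of five equations:
$$
\begin{aligned}
R(Y,X)e_1=0:&& ye_2&=e_3+x(pe_1), &&\text{(5a)}\\
R(Y,Z)e_1=0:&& ye_3&=z(pe_1)+\nabla_{[Y,Z]}e_1, &&\text{(5b)}\\
R(X,Z)e_1=0:&& xe_3-ze_2&=\nabla_{[X,Z]}e_1, &&\text{(5c)}\\
R(Y,X)e_2=0:&& xe_3+ze_2&=y(qe_2+re_1)-x^2(pe_1), &&\text{(5d)}\\
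R(Y,X)e_3=0:&& ze_3&=yxe_3-xye_3. &&\text{(5e)}
\end{aligned}
$$
In (5d) we have substituted (5a). By the Leibniz rule, each right side involves only vectors given by (4) or by earlier lines. These equations therefore define the other five vectors. So each triple $p,q,r$ gives exactly one connection satisfying (4), $R(Y,X)=0$ and $Re_1=0$.

**Step 2: the three coefficients.** A normal potential must also satisfy $\operatorname{tr}A=0$ and $Pe_2\in V_2$. We show that these conditions hold for exactly one triple.

Write $\equiv$ for equality modulo $V_2$. Equation (5a) reads $ye_2=e_3+pe_2+(Xp)e_1$, and (5b)–(5d) give
$$ye_3\equiv(p+c')e_3,\qquad xe_3\equiv\tfrac12(q+c)e_3,\qquad ze_2\equiv\tfrac12(q-c)e_3.$$
Hence $\operatorname{tr}A(Y)=3p+c'$ and $\operatorname{tr}A(X)=\frac12(3q+c)$. These vanish exactly when
$$p=-c'/3,\qquad q=-c/3.$$
Then $A(Z)=YA(X)-XA(Y)+[A(Y),A(X)]$ is trace-free too.

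Now $xe_3\equiv-qe_3$ and $ze_2\equiv2qe_3$. Since $x$ preserves $V_2$,
$$
\begin{aligned}
Pe_2&=xze_2-z(qe_2+re_1)-(ax+by-3qz)e_2\\
&\equiv\big[(2Xq-2q^2)-(2q^2+r)-(b-6q^2)\big]e_3.
\end{aligned}
$$
Thus $Pe_2\in V_2$ exactly when
$$r=2Xq+2q^2-b.$$

This proves uniqueness. The resulting potential is adapted, because $(A_{21},A_{32},A_{31})$ takes the values $(1,0,0)$, $(0,1,0)$, $(0,2q,1)$ on $X,Y,Z$. It remains to prove (3), which implies normality.

**Step 3: the curvature.** We know that $P$ and $S$ are trace-free and kill $e_1$, and that $Pe_2=\lambda e_2+\kappa e_1$ for some functions $\lambda,\kappa$. Since $R(X,Y)=0$, the Bianchi identity on $X,Y,Z$ is
$$[y,P]+3pP=[x,S]+3qS.$$
We apply it to each basis vector.

- On $e_1$ it gives $Se_2=0$. Since $\operatorname{tr}S=0$, we can write $Se_3=\sigma e_2+\tau e_1$.
- On $e_2$ the right side vanishes, so $Pe_3=(y+2p)Pe_2\equiv\lambda e_3$. Hence $0=\operatorname{tr}P=2\lambda$. Therefore $Pe_2=\kappa e_1$ and $Pe_3=(Y\kappa+3p\kappa)e_1$.
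- On $e_3$ the left side lies in $V_1$, and the right side is $(x+4q)Se_3$. Its $e_2$-component gives $X\sigma+5q\sigma+\tau=0$.

This is (3). ∎

**Proposition 3.** *Normal potentials exist locally. Any two on the same open set are related by $A'=A^h$ for a unique map $h$ into $H$.*

*Proof.* Lemma 2 gives existence. Locally, Lemma 1 carries each of $A,A'$ by a unique change of frame to the potential of Lemma 2. So $h$ exists and is unique locally, and the local solutions agree on overlaps. ∎

## 3. Proof of (A) and (B)

**Proof of (A).** Cover $M$ by open sets $U_i$ with cyclic normal potentials $A_i$. By Proposition 3, $A_j=A_i^{h_{ij}}$ on overlaps, and uniqueness gives $h_{ij}h_{jk}=h_{ik}$. Glue the sets $U_i\times H$ by $(m,h)_j\sim(m,h_{ij}(m)h)_i$ to obtain $\mathcal G$.

The forms $h^{-1}A_ih+h^{-1}dh$ agree under this gluing and define $\varpi$. A form of this shape is equivariant and reproduces the generators. It is injective because the entries of $A_i$ below the diagonal form a coframe. Its pullbacks by sections are the normal potentials $A_i^h$.

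Let $(\mathcal G',\varpi')$ be another normal Cartan connection. For a local section $s$ we have $(sh)^*\varpi'=(s^*\varpi')^h$. By Proposition 3 there is a unique section $s_i$ over $U_i$ with $s_i^*\varpi'=A_i$, and $s_j=s_ih_{ij}$. Hence $(m,h)_i\mapsto s_i(m)h$ is the unique isomorphism.

On $U_i\times H$ we have $\Pi=h^{-1}Rh$. By Lemma 2, $R$ is strictly upper triangular, $R(X,Y)=0$, $R(X,\cdot)$ has image in $V_1$, and $R(Y,\cdot)$ kills $V_2$. These properties are invariant under conjugation by $H$, and together they say that $\Pi$ has the form (1).

Along $h=1$ we have $K_1=\kappa$ and $K_2=\sigma$. The last assertion of (A) therefore follows from (3). ∎

**Proof of (B).** Write a map $f:U\to F$ locally as $f=(gV_1,gV_2)$ with $g:U\to G$. The potential $A=g^{-1}dg$ is flat. After translation by $g^{-1}$, the differential $df$ is $A$ modulo upper triangular matrices. Hence $f$ is totally real exactly when $A_{21},A_{32},A_{31}$ is a coframe, and
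$$f\text{ is a realization}\iff g^{-1}dg\text{ is adapted}. \tag{6}$$

Suppose $f$ is totally real. Flatness gives
$$dA_{31}\wedge A_{31}=A_{21}\wedge A_{32}\wedge A_{31}\ne0,$$
so the lines $df^{-1}(\mathfrak T^i)$ form a flag structure. For this structure $A$ is adapted and flat, hence normal. Proposition 3 gives $\Pi=0$.

Conversely, if $\Pi=0$, a normal potential is locally $g^{-1}dg$. By (6), $f=(gV_1,gV_2)$ is a realization. It is an immersion, so it is an embedding on a smaller neighbourhood.

Finally, replacing $g$ by $gh$ replaces $A$ by $A^h$. So, once $X,Y$ are chosen, each realization has a unique lift whose potential is that of Lemma 2. If $g,g'$ are these lifts for $f,f'$, then $\gamma=g'g^{-1}$ is locally constant and $f'=\gamma f$. If also $f'=\gamma_1f$ with $\gamma_1\in G$, then $\gamma_1g$ is the distinguished lift of $f'$, so $\gamma_1=\gamma$. Thus the local constants agree on overlaps and give one element of $G$ on a connected open set. ∎

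The construction is explicit. By (4), the first column $u$ of the distinguished lift, represented in $\mathrm{SL}(3,\mathbb C)$, satisfies
$$Yu=pu,\qquad X^2u=q\,Xu+ru,$$
and the realization is $f=(\langle u\rangle,\langle u,Xu\rangle)$.

## 4. Proof of (C)

Let $E\to M$ be the bundle of nonzero covectors annihilating $T^1\oplus T^2$, with tautological form $\omega$. A point of $\mathcal Y$ is a point of $E$ together with covectors $\omega^1,\omega^2,\varphi$ at that point. The covectors $\omega^1,\omega^2$ are pulled back from $M$, they annihilate $T^2,T^1$ respectively, and
$$d\omega=\omega\wedge\varphi+\omega^1\wedge\omega^2. \tag{7}$$
Over a given point of $E$, the possible pairs are therefore
$$(t^{-1}\omega^1+v^1\omega,\ \ t\omega^2+v^2\omega),\qquad t\in\mathbb C^*,\quad v^1,v^2\in\mathbb C.$$
Each pair determines $\varphi$ up to adding a multiple of $\omega$.

Define four forms on $\mathcal G$ by (2). The equation $\Pi_{31}=0$ is exactly (7). The horizontal form $\frac12\varpi_{31}$ defines a map $\varepsilon:\mathcal G\to E$, and it is the pullback of the tautological form by this map. Right translation by $h$ multiplies $\varepsilon$ by $h_{11}/h_{33}$. So the fibres of $\varepsilon$ are the orbits of the subgroup represented by the matrices
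$$k=\begin{pmatrix}1&\alpha&\delta\\0&t&\beta\\0&0&1\end{pmatrix}.$$
The four forms vanish on these fibres. Their values at a point of $\mathcal G$ therefore define a point of $\mathcal Y$.

Right translation by $k$ replaces $\varpi$ by $k^{-1}\varpi k$, so
$$\omega^1\mapsto t^{-1}(\omega^1-2\beta\omega),\qquad \omega^2\mapsto t\omega^2+\alpha\omega.$$
When $t=1$ and $\alpha=\beta=0$, it sends $\varphi$ to $\varphi+4\delta\omega$. Each point of the fibre of $\mathcal Y\to E$ thus occurs exactly once, and $\mathcal G\to\mathcal Y$ is a diffeomorphism. The group $H$ acts on the tautological forms through conjugation, as in [FV].

Now let $\varpi'$ be any $\mathfrak{sl}(3,\mathbb C)$-valued 1-form satisfying (1) and (2), not assumed equivariant. For a local section $s$, the potential $s^*\varpi'$ is normal, so it equals $(s^*\varpi)^h$ for some $h$. Comparing entries below the diagonal shows that $h$ has the form $k$ with $t=1$ and $\alpha=\beta=0$. Then $h^{-1}dh$ has zero diagonal, and comparing $\varphi$ gives $\delta=0$.

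Thus $s^*\varpi'=s^*\varpi$ for every $s$. Tangent vectors to sections span $T\mathcal Y$, so $\varpi'=\varpi$. ∎

The remaining forms of [FV] are
$$\omega^1_1=\tfrac32\varpi_{22},\qquad \varphi^1=2\varpi_{23},\qquad \varphi^2=-\varpi_{12},\qquad \psi=-4\varpi_{13}.$$
With these names, the entries of (1) are their structure equations. (The matrix printed in [FV, §5] has $+\varphi^2$ in position $(1,2)$; their structure equations require the minus sign.)

## 5. Rigidity and the global invariant

For completeness, we also deduce the rigidity theorem and the properties of the global invariant in [FV, Theorem 5.4 and §6].

**Corollary 4.** *Locally and up to translation by $G$, a realization of a path geometry is an isomorphism onto an open subset of the real flag manifold. Likewise, a realization of a CR structure is locally an isomorphism onto an open subset of the standard sphere*
$$\{(\ell,W):\ell\text{ is isotropic and }W\text{ is its orthogonal}\}$$
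*of a Hermitian form of signature $(2,1)$.*

*Proof.* Both models have real dimension three, so it suffices to show that the image lies in the model.

For a path geometry, take $X,Y$ real. The potential of Lemma 2 is then real. It is flat by (B), so locally it equals $g^{-1}dg$ with $g$ real. This gives a realization by real flags, and every other realization is a translate of it.

For a CR structure, use the standard Hermitian product to define $(\ell,W)^\dagger=(W^\perp,\ell^\perp)$. This antiholomorphic involution of $F$ exchanges $\mathfrak T^1$ and $\mathfrak T^2$. Since $T^2=\overline{T^1}$, it takes a realization $f$ to a realization $f^\dagger$. By (B), $f^\dagger=\gamma f$ locally.

Applying $\dagger$ again gives $f=(\gamma^*)^{-1}\gamma f$. By the uniqueness in (B), $\gamma^*=\gamma$ in $G$, so $\gamma$ is represented by an invertible Hermitian matrix. For $f=(\ell,W)$, the equation $W^\perp=\gamma\ell$ says that $W$ is the orthogonal of $\ell$ for this Hermitian form. Since $\ell\subset W$, the line $\ell$ is isotropic. The form therefore has signature $(2,1)$ up to sign. ∎

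**Corollary 5.** *Let $M$ be closed and oriented, let $s$ be a global section of $\mathcal G$, and put $A=s^*\varpi$. Then*
$$\mu=\frac1{24\pi^2}\int_M\operatorname{tr}(A\wedge A\wedge A)$$
*is independent of $s$. Along a smooth family of flag structures,*
$$\dot\mu=-\frac1{4\pi^2}\int_M\operatorname{tr}(\dot A\wedge R).$$
*In particular, $\mu$ is constant along homotopies of totally real immersions in $F$.*

*Proof.* This is the usual Chern–Simons argument, as in [BE, FV]. The form $\mathrm{cs}(A)=\operatorname{tr}(A\wedge R)-\frac13\operatorname{tr}A^3$ satisfies the standard identities
$$\mathrm{cs}(A^h)=\mathrm{cs}(A)-\tfrac13\operatorname{tr}\big((h^{-1}dh)^3\big),\qquad \tfrac{d}{dt}\mathrm{cs}(A)=2\operatorname{tr}(\dot A\wedge R)$$
modulo exact forms.

By (1), $\operatorname{tr}(A\wedge R)=0$, so $\mu=-\frac1{8\pi^2}\int_M\mathrm{cs}(A)$. Since $h^{-1}dh$ is a triangular matrix of 1-forms, its cube has zero trace. This proves independence of $s$.

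The formulas of §2 depend smoothly on parameters. A family of structures thus gives a principal bundle over $M\times[0,1]$, and a section over $M\times\{0\}$ extends to it. The second identity now gives the variation formula. For totally real immersions, $R=0$ by (B). ∎
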